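\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\alt}{Alt}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\sol}{Sol}
\DeclareMathOperator{\sym}{Sym}

\begin{document}

\title[Graph nonisomorphism in resolution with local symmetry]{A quasipolynomial upper bound for graph nonisomorphism in resolution with local symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the isomorphism formula of any two nonisomorphic graphs of order~$n$ has a refutation of length $n^{O((\log n)^2)}$ in resolution with Krishnamurthy's local symmetry rule. Hence the exponential lower bound known for the global symmetry rule does not extend to the local one.
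\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
The \emph{isomorphism formula} of two graphs $\cG$ and $\cG'$ of order $n$ is a set $F(\cG,\cG')$ of clauses in $n^2$ variables, whose satisfying assignments are the isomorphisms from $\cG$ to~$\cG'$. A refutation of this formula certifies that the graphs are not isomorphic. Tor\'an~\cite{Toran} proved that in resolution such refutations can be exponentially long. His examples come from the graphs of Cai, F\"urer, and Immerman~\cite{CFI}.

In 1985, Krishnamurthy~\cite{Kr} extended resolution by two rules that formalize the words ``by symmetry''. The \emph{global} rule allows one to apply a symmetry of the whole formula to a derived clause. The \emph{local} rule allows any permutation of the variables that takes the axioms used in deriving the clause to axioms. The resulting proof systems are called SR-I and SR-II, or SRC-I and SRC-II if variables may also be complemented. Exponential lower bounds are known for all of them~\cite{Urq,AU,Sz}, but these were obtained for other kinds of formulas.

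The isomorphism formulas were studied in these systems by Schweitzer and Seebach~\cite{SS}. They found refutations of polynomial length for the Cai--F\"urer--Immerman graphs in SRC-I and for the multipedes in SRC-II, and raised the question of lower bounds. For the global rule, the question was answered by Tor\'an and W\"orz~\cite{TW}, who proved an exponential lower bound. For the local rule, it remained open whether there are exponentially hard graphs. The short refutations in~\cite{SS} exploit the linear equations behind the graphs, and as far as we know, no subexponential upper bound has been available in general. Our main result gives a quasipolynomial one. The formula and the rules are defined in Subsection~\ref{ss:rules}; all graphs may be vertex-colored.

\begin{theorem}\label{t:main}
Let $\cG$ and $\cG'$ be nonisomorphic graphs of order $n\ge 3$. Then the formula $F(\cG,\cG')$ has an {\rm SR-II} refutation of length at most $n^{c(\log n)^2}$, where $c$ is an absolute constant.
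\end{theorem}

\begin{corollary}
For no $\delta>0$ is there an infinite family of pairs of nonisomorphic graphs whose isomorphism formulas require refutations of length $\exp(n^\delta)$ in {\rm SR-II} or in {\rm SRC-II}.
\end{corollary}

The bound in Theorem~\ref{t:main} has the same form as Helfgott's estimate~\cite{Helf} of the running time of Babai's isomorphism test~\cite{Babai}. We do not decide whether it can be replaced by a polynomial; a polynomial bound would place the graph isomorphism problem in coNP. We do obtain a polynomial bound for all graphs with bounded color classes, whether or not they encode linear equations.

\begin{theorem}\label{t:color}
If, in addition, all color classes of $\cG$ and $\cG'$ have size at most~$d$, then $F(\cG,\cG')$ has an {\rm SR-II} refutation of length $O(d!^2n^4)$.
\end{theorem}

Let us outline the proof. We work with \emph{frames}. A frame is a set of assumed literals together with a set of axioms. When the permutations satisfying a frame form one orbit of its symmetry group, they are described up to symmetry by at most $n^2$ clauses, which correspond to a chain of point stabilizers. In Section~\ref{s:frames} we show how to derive such a description for a subgroup of small index. This is a counterpart of the tower of groups method~\cite{Babai79,FHL}, and it already gives Theorem~\ref{t:color}.

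For general graphs, we follow the recursion of Luks~\cite{Luks}, and treat large alternating quotients by a variant of Babai's local certificates~\cite{Babai}. The obstacle to simulating the rest of Babai's algorithm is that SR-II has no auxiliary variables. That algorithm computes canonical equivalence relations and Johnson schemes, and then passes to their automorphism groups. But a statement that such a structure is preserved is not a conjunction of literals, and the axioms from which it is derived need not be invariant under the new group.

We avoid these structures, and use neither the Design Lemma nor the Split-or-Johnson routine of~\cite{Babai}. Instead, we prove a dichotomy in Section~\ref{s:types}. In the first case, fixing $O(\log n)$ points determines the image of a balanced subset of the domain of the alternating group. Such a condition can be expressed by literals and handled inside the proof system, see Section~\ref{s:giant}. In the second case, there is a point all of whose surviving images are equivalent by symmetry, so that only one of them has to be considered. The group-theoretic results that we use, two of which rely on the classification of finite simple groups, are collected in Section~\ref{s:groups}.

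\section{Permutation groups}\label{s:groups}

\subsection{Notation}
In the whole paper, $V=\{1,\ldots,n\}$ with $n\ge 3$, and $\Omega$ is the set of $2$-subsets of~$V$. Logarithms are to base~$2$, all implied constants are absolute, and
$$
\ell=\lceil\log n\rceil,\qquad t=4(\ell+2).
$$
Groups act on the right. For a group $K$, we write $K_X$ for the stabilizer of a point or a set~$X$, and $K_{(a)}$ for the pointwise stabilizer of a set or a tuple~$a$. The entries of a \emph{tuple} are always assumed to be pairwise distinct, and concatenation of tuples is denoted by juxtaposition. A \emph{base} of a permutation group is a set whose pointwise stabilizer is trivial.

\subsection{Giant representations}
An action of a group $K$ on a set $\Gamma$ is called a \emph{giant representation} if the group induced on $\Gamma$ contains $\alt(\Gamma)$. If also $K\le\sym(\Lambda)$, then a point $v\in\Lambda$ is said to be \emph{unaffected} if the action of $K_v$ on $\Gamma$ is still giant. The following statement is the Unaffected Stabilizers Lemma of Babai~\cite{Babai}; see also~\cite{Helf}.

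\begin{theorem}\label{t:babai}
Suppose that a group $K\le\sym(\Lambda)$ has a giant representation on~$\Gamma$, where $|\Gamma|>\max\{8,\,2+\log|\Lambda|\}$. Then the pointwise stabilizer of the set of all unaffected points also induces a group containing $\alt(\Gamma)$.
\end{theorem}

\begin{lemma}\label{l:index}
Let $m=|\Gamma|\ge 10$, let $r$ be an integer with $1\le r\le m/4$, and let $P\le\sym(\Gamma)$. If $P\cap\alt(\Gamma)$ has index less than $4^r$ in $\alt(\Gamma)$, then $P$ has an orbit $\Gamma'$ such that $|\Gamma\setminus\Gamma'|<r$ and $\alt(\Gamma')\le P$.
\end{lemma}
\begin{proof}
We have $4^r\le\binom mr$. By \cite[Theorem~5.2A]{DM}, the group $P\cap\alt(\Gamma)$ has an orbit $\Gamma'$ with the required properties; the exceptions in that theorem have $m\le 9$ or index $\frac12\binom m{m/2}\ge 4^r$. Since $P$ normalizes this group and $|\Gamma'|>m/2$, the set $\Gamma'$ is $P$-invariant.
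\end{proof}

\subsection{Primitive groups}
We use the following theorem of Liebeck~\cite{Lie}.

\begin{theorem}\label{t:liebeck}
A primitive group of degree $N\ge 2$ either has a base of size less than $9\log N$, or lies between $\alt(m_1)^r$ and $\sym(m_1)\wr\sym(r)$ in the product action on the sequences of $r$ subsets of size $k$ of an $m_1$-set, where $N=\binom{m_1}{k}^r$.
\end{theorem}

A subset $A\subseteq\Gamma$ is said to be \emph{balanced} if $|\Gamma|/4\le|A|\le3|\Gamma|/4$.

\begin{lemma}\label{l:dich}
Let $K\le\sym(V)$, and let $W\subseteq\Omega$ be a $K$-orbit with $|W|\ge 2$. Then there is a set $S\subseteq V$ of size $O(\ell)$ such that the group $L=K_{(S)}$ satisfies one of the following conditions:
\begin{enumerate}
\item all $L$-orbits on $W$ have size at most $|W|/2$,
\item $L$ has a giant representation on a set $\Gamma$ with $|\Gamma|\ge 8t$, and for every balanced $A\subseteq\Gamma$, all $L_A$-orbits on $W$ have size at most $5|W|/6$.
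\end{enumerate}
\end{lemma}
\begin{proof}
Choose a partition of $W$ into $N\ge 2$ blocks on which $K$ induces a primitive group~$\bar K$. If $\bar K$ has a base of size $O(\ell)$, then we pick one pair in each block of the base and let $S$ be the union of these pairs. The group $L$ fixes every block, and (1) holds.

Thus we may assume that $\bar K$ is as in the second case of Theorem~\ref{t:liebeck}. Here $1\le k<m_1$ and $r\le\log N\le 2\ell$. Let $I_1,\ldots,I_{m_1}$ be the intervals of length $k$ in a cyclic ordering of the $m_1$-set. Only the identity of $\sym(m_1)$ stabilizes all of them. Hence the $m_1$ sequences $(I_j,\ldots,I_j)$, together with the $r$ sequences having $I_2$ in one position and $I_1$ in the others, form a base of~$\bar K$. So we may also assume that $m_1\ge 9t$.

Take two blocks that differ in the first coordinate only, pick a pair in each of them, and let $S$ be the union of the two pairs. Then $L$ fixes the first coordinate position, and so acts on the corresponding $m_1$-set. The preimage of $\alt(m_1)^r$ in $K$ induces $\alt(m_1)$ on this set, and meets $L$ in a subgroup of index at most $n^4<4^{2\ell+1}$. By Lemma~\ref{l:index}, the group $L$ has a giant representation on a subset $\Gamma$ of size at least $m_1-2\ell\ge 8m_1/9\ge 8t$.

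Let $A\subseteq\Gamma$ be balanced, and put $\alpha=|A|/m_1$. Then $2/9\le\alpha\le3/4$. For $\omega\in W$, denote by $I(\omega)$ the first coordinate of the block containing~$\omega$. The number $|I(\omega)\cap A|$ is constant on each $L_A$-orbit, and for a uniformly random $\omega$, the $k$-set $I(\omega)$ is uniformly distributed. Let $p$ be the largest probability of a single value of this number. Choose two distinct random points $y,z$ of the $m_1$-set and a random $(k-1)$-set $R$ avoiding them. Both $R\cup\{y\}$ and $R\cup\{z\}$ are uniformly distributed, and they meet $A$ in sets of different sizes with probability at least $2\alpha(1-\alpha)$. The latter probability is at most $2(1-p)$. Therefore $p\le 1-\alpha(1-\alpha)<5/6$, and (2) holds.
\end{proof}

\subsection{Closure with respect to small orbits}\label{ss:closure}
Fix a set $W\subseteq\Omega$. Let $L\le\sym(V)$ leave $W$ invariant, and let $X\subseteq W$. Put $L_0=L$. For $i\ge 1$, let $Z_i$ be the union of the $L_{i-1}$-orbits on $W$ of size at most $|W|/2$, and let $L_i$ be the stabilizer of $X\cap Z_i$ in $L_{i-1}$. The sets $Z_i$ increase and the groups $L_i$ decrease. We denote their limits by $Z(L,X)$ and $L_\infty$. This is a variant of the growing window in Babai's local certificates.

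\begin{lemma}\label{l:closure}
Let $Z=Z(L,X)$. Then
\begin{enumerate}
\item $L_\infty$ stabilizes $Z$ and $X\cap Z$, and has at most one orbit on $W\setminus Z$,
\item $Z(L,Y)=Z$ for every $Y\subseteq W$ with $Y\cap Z=X\cap Z$,
\item $Z(L^h,X^h)=Z^h$ for every $h\in\sym(V)$ with $W^h=W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $L_\infty$-orbit on $W\setminus Z$ has more than $|W|/2$ elements, which gives~(1). In~(2), induction on $i$ shows that $X$ and $Y$ yield the same $Z_i$ and~$L_i$. Statement~(3) is clear from the definition.
\end{proof}

\section{Derivations and frames}\label{s:frames}

\subsection{The formula and the rules}\label{ss:rules}
Let $\cG=(V,E)$ and $\cG'=(V,E')$ be vertex-colored graphs, where $E,E'\subseteq\Omega$. The formula $F=F(\cG,\cG')$ has variables $x_{uv}$, $u,v\in V$, and consists of the following clauses:
\begin{enumerate}
\item[(F1)] $x_{u1}\vee\cdots\vee x_{un}$ for each $u$,
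\item[(F2)] $\neg x_{uv}\vee\neg x_{u'v}$ for $u\ne u'$,
\item[(F3)] $\neg x_{uv}\vee\neg x_{u'v'}$ for $u\ne u'$ and $v\ne v'$ such that exactly one of the relations $\{u,u'\}\in E$ and $\{v,v'\}\in E'$ holds,
\item[(F4)] $\neg x_{uv}$ if the color of $u$ in $\cG$ differs from the color of $v$ in $\cG'$.
\end{enumerate}
Denote by $B$ the set of the clauses (F1) and~(F2). A permutation $\pi\in\sym(V)$ is identified with the assignment in which $x_{uv}$ is true if and only if $v=u^\pi$. A map $q:S\to V$, where $S\subseteq V$, is identified with the set of literals $x_{u,q(u)}$, $u\in S$.

A \emph{derivation} is a sequence of \emph{lines} $(C,\Phi)$, where $C$ is a clause and $\Phi\subseteq F$, each of which satisfies one of the following conditions:
\begin{enumerate}
\item[(R1)] $C\in\Phi$,
\item[(R2)] $C$ is a resolvent of $C_1$ and $C_2$, where $(C_1,\Phi_1)$ and $(C_2,\Phi_2)$ are earlier lines and $\Phi_1\cup\Phi_2\subseteq\Phi$,
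\item[(R3)] $C$ is the image of $C_1$ under a permutation of the variables that takes $\Phi$ onto itself, where $(C_1,\Phi_1)$ is an earlier line and $\Phi_1\subseteq\Phi$.
\end{enumerate}
The \emph{length} is the number of lines, and a \emph{refutation} is a derivation of the empty clause. The label $\Phi$ of a line contains all axioms on which the line depends, including their images under the symmetries applied on the way. Thus (R3) is a special case of the local symmetry rule~\cite{Kr,AU,Sz}, and erasing the labels gives an SR-II derivation. Note that a derivation remains valid if clauses are added to~$F$. So our results also hold for the encodings that include the analogs of (F1) and (F2) with the two indices interchanged.

The only symmetries we use are $x_{uv}\mapsto x_{u,v^h}$, where $h\in\sym(V)$. In this way, $\sym(V)$ acts on literals, clauses, and sets of them.

\subsection{Frames}
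A \emph{frame} is a pair $\cC=(\rho,\Phi)$, where $\rho$ is a set of literals and $\Phi$ consists of $B$ and some of the clauses~(F3). A frame $(\rho',\Phi')$ is an \emph{extension} of $\cC$ if $\rho\subseteq\rho'$ and $\Phi\subseteq\Phi'$. For a set $\nu$ of literals, we put $\cC[\nu]=(\rho\cup\nu,\Phi)$. The permutations satisfying both $\rho$ and $\Phi$ are called the \emph{solutions} of~$\cC$, and the set of them is denoted by $\sol(\cC)$.

We build one derivation by appending lines to it. The \emph{cost} of a step is the number of lines appended. The frame $\cC$ is said to be \emph{refuted} if either $\rho$ contains two complementary literals, or there is a line $(C,\Phi_1)$ such that $\Phi_1\subseteq\Phi$ and every literal of $C$ is the negation of a literal of~$\rho$. Every extension of a refuted frame is refuted.

\begin{lemma}\label{l:rules}
Let $\cC=(\rho,\Phi)$ be a frame.
\begin{enumerate}
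\item If $\cC[\nu]$ and all $\cC[\neg\lambda]$, $\lambda\in\nu$, are refuted, then $\cC$ can be refuted at cost~$|\nu|$.
\item If $S\subseteq V$ and $\cC[q]$ is refuted for every map $q:S\to V$, then $\cC$ can be refuted at cost $O(n^{|S|})$.
\item If $\cC$ is refuted and $\Phi^h=\Phi$, then $(\rho^h,\Phi)$ can be refuted at cost~$1$.
\item If $U,U'\subseteq V$, $|U|>|U'|$, and $\neg x_{uv}\in\rho$ for all $u\in U$ and $v\notin U'$, then $\cC$ can be refuted at cost $O(n^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the literals of $\nu$ can be removed one at a time, so let $\nu=\{\lambda\}$. There is nothing to prove if $\rho$ contains $\lambda$, or $\neg\lambda$, or two complementary literals. Otherwise, $\cC[\lambda]$ and $\cC[\neg\lambda]$ are refuted by two lines, and either one of these lines or their resolvent refutes~$\cC$.

For $S=\{u\}$, statement (2) follows from (1) with $\nu=\{\neg x_{uv}:v\in V\}$, because $\cC[\nu]$ is refuted by a clause~(F1). The general case follows by induction. Statement~(3) is an application of~(R3).

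Statement (4) is the usual symmetry proof of the pigeonhole principle, cf.~\cite{Kr,Urq}. Let $U'=\{v_1,\ldots,v_r\}$, and let $u_1,\ldots,u_{r+1}\in U$ be distinct. Denote by $\cP_i$ the frame with axioms $B$, the literals listed in~(4), and the literals $x_{u_jv_j}$, $j\le i$. We refute $\cP_i$ for $i=r,\ldots,0$ by using (2) with $S=\{u_{i+1}\}$. The frame $\cP_i[x_{u_{i+1}v}]$ has complementary literals if $v\notin U'$. It is refuted by a clause (F2) if $v=v_j$ with $j\le i$. For $v=v_j$ with $j>i$, it is $\cP_{i+1}$ or the image of $\cP_{i+1}$ under the transposition $(v_{i+1}\,v_j)$, and (3) applies. Finally, $\cC$ extends~$\cP_0$.
\end{proof}

\subsection{Certified frames}
The \emph{group} of a frame $\cC=(\rho,\Phi)$ is
$$
\aut(\cC)=\{h\in\sym(V):\ \rho^h=\rho,\ \Phi^h=\Phi\}.
$$
It acts on $\sol(\cC)$ by right multiplication. We say that $\cC$ is \emph{regular} if this action has at most one orbit. In this case, $\sol(\cC)=\sigma\aut(\cC)$ for every solution~$\sigma$. In particular, the group of a regular frame with solutions is determined by the set of solutions.

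A map is said to be \emph{initial} if its domain is $\{1,\ldots,i\}$ for some $i\ge0$. Let $\cC$ be a regular frame. If it has no solutions, then only the empty map is called \emph{critical}. Otherwise we fix a solution~$\sigma$, and call an initial map $p$ critical if $p$ agrees with $\sigma$ except at its last point and $\sol(\cC[p])=\varnothing$. There are at most $n^2$ critical maps. A frame $\cC$ is said to be \emph{certified} if it is regular and, for some choice of~$\sigma$, the frames $\cC[p]$ are refuted for all critical~$p$. Thus a frame without solutions is certified if and only if it is refuted.

If $\cC$ is certified and $p$ is any initial map with $\sol(\cC[p])=\varnothing$, then $\cC[p]$ can be refuted at cost~$1$. Indeed, the shortest initial part of $p$ that does not extend to a solution is the image of a critical map under an element of $\aut(\cC)$, and Lemma~\ref{l:rules}(3) applies.

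\begin{lemma}\label{l:tower}
Let $\cC$ be a certified frame and $\cC'$ a regular extension of it. Suppose that $\aut(\cC')$ contains a subgroup $L$ of index at most $I$ in $\aut(\cC)$. Then $\cC'$ can be certified at cost $O(In^2)$.
\end{lemma}
\begin{proof}
We may assume that $\cC$ has solutions. Let $P_i$ be the set of maps with domain $\{1,\ldots,i\}$ that extend to a solution of $\cC$ but not to a solution of~$\cC'$. This is an $L$-invariant subset of a single orbit of $\aut(\cC)$, so $L$ has at most $I$ orbits on it. For $i=n,\ldots,0$, we refute $\cC'[p]$ for one representative $p$ of each of these orbits.

If $i=n$, then $p$ is a permutation violating a clause (F3) or a literal of~$\cC'$. A violated clause itself refutes $\cC'[p]$. A violated negative literal is complementary to a literal of~$p$. If a positive literal $x_{uv}$ is violated, then $p(u')=v$ for some $u'\ne u$, and $\cC'[p]$ is refuted by a clause~(F2).

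Let $i<n$, and let $q$ be an extension of $p$ to the point $i+1$. Then either $\sol(\cC[q])=\varnothing$, or $q\in P_{i+1}$ is the image of a representative under an element of~$L$. In both cases, $\cC'[q]$ can be refuted at cost~$1$. By Lemma~\ref{l:rules}(2), we can refute $\cC'[p]$ at cost~$O(n)$.

All this costs $O(In^2)$. By the same two cases, each critical map of $\cC'$ now needs at most one more line.
\end{proof}

\begin{corollary}\label{c:point}
If $\cC$ is certified and $q$ is a set of positive literals, then $\cC[q]$ can be certified at cost $n^{O(1)}$. In particular, it can be refuted at this cost if it has no solutions.
\end{corollary}
\begin{proof}
Add the literals one at a time. For a literal $x_{uv}$, the stabilizer of $v$ in the current group has index at most~$n$, preserves the new frame, and is transitive on its solutions.
\end{proof}

\subsection{Windows}
Let $\cC=(\rho,\Phi)$ be a regular frame with a solution $\sigma$ and group~$K$, and let $W\subseteq\Omega$ be $K$-invariant. Denote by $\cC+W$ the frame obtained by adding to $\Phi$ all clauses (F3) with
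$$
\{u,u'\}^\sigma\in W\quad\text{and}\quad\{v,v'\}\in W.
$$
It does not depend on~$\sigma$, and
\begin{equation}\label{e:window}
\sol(\cC+W)=\{\pi\in\sol(\cC):\ E^\pi\cap W=E'\cap W\}.
\end{equation}
The stabilizer of $E'\cap W$ in $K$ preserves $\cC+W$ and is transitive on its solutions. Hence $\cC+W$ is regular. Note that if we apply this operation to a regular extension of $\cC$ and a subset of~$W$, then all the added clauses belong to $\cC+W$.

For a real $w>0$, let $f(w)$ be the least positive integer with the following property: whenever $\cC$ is a certified frame with solutions and $W\subseteq\Omega$ is an orbit of its group with $|W|\le w$, the frame $\cC+W$ can be certified at cost at most $f(w)$. The function $f$ is nondecreasing. By Lemma~\ref{l:tower}, it is well defined, and
\begin{equation}\label{e:base}
f(w)=O(n^2)\quad\text{for } w<2.
\end{equation}

\begin{lemma}\label{l:window}
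Let $\cC$ be a certified frame with solutions and with group $K$, and let $W\subseteq\Omega$ be a nonempty $K$-invariant set.
\begin{enumerate}
\item If all $K$-orbits on $W$ have size at most $w$, then $\cC+W$ can be certified at cost $|W|f(w)$.
\item Let $Z=Z(K,E'\cap W)$. At cost $|W|f(|W|/2)$, one can certify an extension $\cC^*$ of $\cC$ such that $\cC+W$ extends $\cC^*$ and
$$
\sol(\cC^*)=\{\pi\in\sol(\cC):\ E^\pi\cap Z=E'\cap Z\}.
$$
If $\cC^*$ has solutions, then $W\setminus Z$ is empty or is an orbit of $\aut(\cC^*)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we start with $\cC$. As long as the current frame has solutions, we add to it an orbit of its group lying in the unused part of~$W$, and certify the result. There are at most $|W|$ steps, each of cost at most $f(w)$. The last frame has the same literals and the same solutions as $\cC+W$, and its axioms are among those of $\cC+W$. Therefore $\cC+W$ is certified.

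For (2), use the sets $Z_i$ and the groups $L_i$ of Subsection~\ref{ss:closure}, with $L=K$ and $X=E'\cap W$. We add $Z_1$, $Z_2\setminus Z_1,\ldots$ in turn by means of~(1), and stop early if no solutions remain. If there are solutions after the $i$th step, then the group of the frame is~$L_i$. So the claim follows from formula~\eqref{e:window} and Lemma~\ref{l:closure}(1).
\end{proof}

\section{Frames with a giant representation}\label{s:giant}
In this section and the next, $\cC$ is a certified frame with a solution~$\sigma$, whose group $K$ has a giant representation on a set $\Gamma$ of size $m\ge 8t$. For a solution $\pi=\sigma h$ of~$\cC$ and a point $\gamma\in\Gamma$, we put $\gamma^\pi=\gamma^h$. The formula has no variables describing this permutation of~$\Gamma$, and our goal is to reason about it nevertheless.

\subsection{Supports}
Let $v\in V$. Since $|K:K_v|\le n<4^\ell$, Lemma~\ref{l:index} gives a unique set $T(v)\subseteq\Gamma$ of size less than $\ell$ such that $\Gamma\setminus T(v)$ is a $K_v$-orbit. Moreover, the group induced by $K_v$ on $\Gamma$ contains $\alt(\Gamma\setminus T(v))$. We call $T(v)$ the \emph{support} of~$v$, cf.~\cite{Babai}. Clearly, $T(v^h)=T(v)^h$ for all $h\in K$. Hence, with the notation $T_0(u)=T(u^\sigma)$, we have
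\begin{equation}\label{e:support}
T_0(u)^\pi=T(u^\pi),\qquad u\in V,\ \pi\in\sol(\cC).
\end{equation}

By Theorem~\ref{t:babai}, not all points of $V$ are unaffected. So some support has a size~$k$ with $1\le k<\ell$. Since the representation is giant, every $k$-subset of $\Gamma$ is a support. In particular, $m\le n$.

For $A,A'\subseteq\Gamma$, put
$$
\nu(A,A')=\{\neg x_{uv}:\ |T_0(u)\cap A|\ne|T(v)\cap A'|\}.
$$
Then $\nu(A,A')^h=\nu(A,A'^{\,h})$ for all $h\in K$.

\begin{lemma}\label{l:express}
A solution $\pi$ of $\cC$ satisfies $\nu(A,A')$ if and only if $A^\pi=A'$.
\end{lemma}
\begin{proof}
By \eqref{e:support}, the first condition means that every support meets $A^\pi$ and $A'$ in the same number of points. If so, then the difference of the characteristic functions of these two sets has zero sum on every $k$-subset. Comparing two $k$-subsets that differ in one point, we see that this difference is constant, and hence zero. The converse is clear.
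\end{proof}

For an extension $\cD$ of $\cC$, we abbreviate $\cD[A\to A']=\cD[\nu(A,A')]$. If $a$ and $b$ are tuples on $\Gamma$ of equal length, then $\cD[a\to b]$ is obtained from $\cD$ by adding all the sets $\nu(\{a_i\},\{b_i\})$.

Let $\cC'$ be a certified extension of $\cC$ having solutions. Its group $K'$ is a subgroup of~$K$. By Lemma~\ref{l:express}, the group $K'_{A'}$ preserves the frame $\cC'[A\to A']$ and is transitive on its solutions. Thus this frame is regular, and by Lemma~\ref{l:tower},
\begin{equation}\label{e:setcost}
\cC'[A\to A']\text{ can be certified at cost }O(|K':K'_{A'}|\,n^2).
\end{equation}
It follows that $\cC[a\to b]$ can be certified at cost $n^{O(1)}$ for any tuples $a$ and $b$ of equal length. We use this fact without further reference.

\subsection{Three derived rules}
The first rule allows us to branch on the image of a short tuple.

\begin{lemma}\label{l:branch}
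Let $\cC'$ be a certified extension of $\cC$, let $\cD$ be an extension of~$\cC'$, and let $a$ be a tuple on $\Gamma$ of length at most~$t$. If $\cD[a\to a^\pi]$ is refuted for every $\pi\in\sol(\cC')$, then $\cD$ can be refuted at cost $n^{O(\ell)}$.
\end{lemma}
\begin{proof}
For every entry $a_i$, choose $u,u'\in V$ with $T_0(u)\cap T_0(u')=\{a_i\}$. Let $S$ be the set of the chosen vertices; then $|S|\le 2t$. By Lemma~\ref{l:rules}(2), it is enough to refute $\cD[q]$ at cost $n^{O(1)}$ for each map $q:S\to V$.

If $\cC'[q]$ has no solutions, then Corollary~\ref{c:point} applies. Otherwise, by~\eqref{e:support}, all its solutions take $a$ to one tuple~$b$, and $\cD[a\to b]$ is refuted. For each literal $\neg x$ added in passing from $\cD$ to $\cD[a\to b]$, the frame $\cC'[q][x]$ has no solutions by Lemma~\ref{l:express}. We refute these frames by Corollary~\ref{c:point}, and then $\cD[q]$ by Lemma~\ref{l:rules}(1).
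\end{proof}

A pair $(\gamma,\gamma')$ of points of $\Gamma$ is called a \emph{mismatch} for $(A,A')$ if exactly one of the relations $\gamma\in A$ and $\gamma'\in A'$ holds.

\begin{lemma}\label{l:mismatch}
Let $\cD$ be an extension of $\cC$, and let $A,A'\subseteq\Gamma$. Suppose that $\cD[\gamma\to\gamma']$ is refuted for every mismatch $(\gamma,\gamma')$, and that either $|A|\ne|A'|$ or $\cD[A\to A']$ is refuted. Then $\cD$ can be refuted at cost $n^{O(\ell)}$.
\end{lemma}
\begin{proof}
First, let $|A|\ne|A'|$. Each point of $\Gamma$ lies in $T(v)$ for the same positive number of vertices~$v$. Therefore
$$
\sum_{u\in V}|T_0(u)\cap A|\ne\sum_{v\in V}|T(v)\cap A'|.
$$
Both sums have $n$ terms, so some value occurs more often in the first sum than in the second. By Lemma~\ref{l:rules}(4), we can refute $\cD[A\to A']$. Thus we may assume in both cases that this frame is refuted.

By Lemma~\ref{l:rules}(1), it remains to refute $\cD[x_{uv}]$ for each $\neg x_{uv}\in\nu(A,A')$. Certify the frame $\cC[x_{uv}]$. Each of its solutions $\pi$ takes $T_0(u)$ onto $T(v)$, and hence $(\gamma,\gamma^\pi)$ is a mismatch for some $\gamma\in T_0(u)$. So Lemma~\ref{l:branch} applies to the frames $\cC[x_{uv}]$ and $\cD[x_{uv}]$ and a tuple enumerating $T_0(u)$.
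\end{proof}

The stabilizer of a balanced set has index exponential in~$m$, so that \eqref{e:setcost} is too weak for such a set. The third rule deals with this case.

\begin{lemma}\label{l:young}
If $A,A'\subseteq\Gamma$ are balanced and $|A|=|A'|$, then $\cC[A\to A']$ can be certified at cost $n^{O(\ell)}$.
\end{lemma}
\begin{proof}
We first refute $\cC[A\to A'][\gamma\to\gamma']$ for every mismatch $(\gamma,\gamma')$. Choose $u\in V$ such that $T_0(u)$ is a $k$-set that contains $\gamma$ and lies entirely in $A$ or entirely in $\Gamma\setminus A$. Let $v\in V$. If $\cC[\gamma\to\gamma'][x_{uv}]$ has no solutions, then we refute it by Corollary~\ref{c:point}. Otherwise $T(v)$ is a $k$-set containing~$\gamma'$, and so $\neg x_{uv}\in\nu(A,A')$. Now Lemma~\ref{l:rules}(2) with $S=\{u\}$ gives the required refutation at polynomial cost.

Let $p$ be a critical map of $\cC[A\to A']$. We have to refute the frame
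$$
\cD=\cC[A\to A'][p],
$$
which has no solutions. Certify $\cC[p]$; we may assume that it has solutions. For $u$ in the domain of~$p$, put $\Delta_u=T_0(u)$ and $\Delta'_u=T(p(u))$. Put also
$$
\Delta_0=\Gamma\setminus\bigcup_u\Delta_u\quad\text{and}\quad\Delta'_0=\Gamma\setminus\bigcup_u\Delta'_u.
$$
Every solution of $\cC[p]$ takes each $\Delta_j$ onto $\Delta'_j$, and the group of $\cC[p]$ stabilizes each~$\Delta'_j$. Let $J$ consist of the domain of~$p$ and, if $|\Delta_0|<t$, of the index~$0$. Put
$$
\nu=\bigcup_{j\in J}\nu(A\cap\Delta_j,\ A'\cap\Delta'_j).
$$
Since $|\Delta'_j|<t$ for all $j\in J$, we can add these sets of literals to $\cC[p]$ one at a time, the index in \eqref{e:setcost} being at most $2^t$ at each step. Thus $\cC[p][\nu]$ can be certified at cost $n^{O(1)}$.

We claim that $\cC[p][\nu]$ has no solutions. Suppose that $\pi$ is one. If $0\in J$, then $A^\pi=A'$, and $\pi$ is a solution of $\cD$, which is impossible. So $|\Delta'_0|\ge t$. The solution $\pi$ takes $A\setminus\Delta_0$ onto $A'\setminus\Delta'_0$, and hence $|A\cap\Delta_0|=|A'\cap\Delta'_0|$. The pointwise stabilizer $N$ of $\Gamma\setminus\Delta'_0$ in $K$ has a giant representation on~$\Delta'_0$. Each vertex $p(u)$ is unaffected with respect to it, because $T(p(u))$ is disjoint from~$\Delta'_0$. By Theorem~\ref{t:babai}, there is an element $h\in N$ that fixes all the vertices $p(u)$ and takes $(A\cap\Delta_0)^\pi$ onto $A'\cap\Delta'_0$. But then $\pi h$ is a solution of~$\cD$. This contradiction proves the claim.

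Consequently, $\cD[\nu]$ is refuted. By Lemma~\ref{l:rules}(1), it remains to refute $\cD[x]$ for each $j\in J$ and each literal $\neg x\in\nu(A\cap\Delta_j,A'\cap\Delta'_j)$. Certify $\cC[p][x]$. Each of its solutions $\pi$ takes $\Delta_j$ onto $\Delta'_j$, but does not take $A\cap\Delta_j$ onto $A'\cap\Delta'_j$. Hence $(\gamma,\gamma^\pi)$ is a mismatch for $(A,A')$ for some $\gamma\in\Delta_j$. By the first paragraph of the proof, Lemma~\ref{l:branch} applies to the frames $\cC[p][x]$ and $\cD[x]$ and a tuple enumerating~$\Delta_j$.
\end{proof}

\section{Local types}\label{s:types}

\subsection{The main theorem}
We keep the notation of Section~\ref{s:giant}. The theorem below is the core of the argument, and is proved in Subsection~\ref{ss:proofgiant}.

\begin{theorem}\label{t:giant}
Let $W\subseteq\Omega$ be a $K$-invariant set of size at most $w$ such that the frame $\cD=\cC+W$ has no solutions. Suppose that for every balanced $A\subseteq\Gamma$, all $K_A$-orbits on $W$ have size at most $5w/6$. Then $\cD$ can be refuted at cost $n^{O(\ell)}f(5w/6)$.
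\end{theorem}

Put $X_0=E^\sigma\cap W$ and $X_1=E'\cap W$. For $X\subseteq W$ and a tuple $e$ on~$\Gamma$, we abbreviate $Z(e,X)=Z(K_{(e)},X)$. This set does not depend on the order of the entries of~$e$.

\subsection{Types of tuples}\label{ss:types}
Fix two tuples $a$ and $b$ on $\Gamma$ of the same length $s\le m/4+1$. Note that $s+t\le m/2$. For $X\subseteq W$ and a tuple $e$ of length between $s$ and $s+t$, we define the \emph{type} $\tau(X,e)$ by descending induction. If $e$ has length $s+t$, then $\tau(X,e)$ is the $K$-orbit of the triple
\begin{equation}\label{e:triple}
\bigl(e,\ Z(e,X),\ X\cap Z(e,X)\bigr).
\end{equation}
If $e$ is shorter, then $\tau(X,e)$ is the multiset of the types $\tau(X,e\gamma)$, where $\gamma$ runs over the points not occurring in~$e$.

Let $c$ and $d$ be tuples of equal length less than $t$, disjoint from $a$ and $b$, respectively. For a set $\Theta$ of types, put
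\begin{equation}\label{e:classes}
A=\{\gamma\notin ac:\ \tau(X_0,ac\gamma)\in\Theta\},\qquad
A'=\{\gamma'\notin bd:\ \tau(X_1,bd\gamma')\in\Theta\}.
\end{equation}
A mismatch $(\gamma,\gamma')$ for $(A,A')$ is of one of two kinds. Either $\gamma\notin ac$, $\gamma'\notin bd$, and $\tau(X_0,ac\gamma)\ne\tau(X_1,bd\gamma')$; or exactly one of the relations $\gamma\in ac$ and $\gamma'\in bd$ holds. For a mismatch of the second kind, the frame $\cC[ac\to bd][\gamma\to\gamma']$ has no solutions, and can be refuted at polynomial cost by~\eqref{e:setcost}.

\begin{lemma}\label{l:types}
At total cost $n^{O(\ell)}f(w/2)$, one can refute the frames $\cD[ac\to bd]$ for all tuples $ac$ and $bd$ of equal length at most $s+t$ such that $\tau(X_0,ac)\ne\tau(X_1,bd)$.
\end{lemma}
\begin{proof}
There are at most $(t+1)m^{2t}=n^{O(\ell)}$ such pairs of tuples. We treat them in the order of decreasing length.

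Let the length be $s+t$. Certify $\cC[ac\to bd]$. We may assume that it has solutions, and then its group is $K_{(bd)}$. Apply Lemma~\ref{l:window}(2) to it, and let $\cC^*$ be the resulting frame. It is enough to show that $\cC^*$ has no solutions. Suppose that $\sigma h$ is one, and put $Z=Z(bd,X_1)$. Then $(ac)^h=bd$ and $X_0^h\cap Z=X_1\cap Z$. By statements (3) and (2) of Lemma~\ref{l:closure},
$$
Z(ac,X_0)^h=Z(bd,X_0^h)=Z.
$$
Thus $h$ takes the triple \eqref{e:triple} for $(X_0,ac)$ to that for $(X_1,bd)$, although the types are different.

Now let the length be smaller. Some type $\theta$ has different multiplicities in the multisets $\tau(X_0,ac)$ and $\tau(X_1,bd)$. Then the sets \eqref{e:classes} for $\Theta=\{\theta\}$ have different sizes. The mismatches of the first kind have already been refuted, and those of the second kind are refuted as above. So Lemma~\ref{l:mismatch} applies to $\cD[ac\to bd]$.
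\end{proof}

\subsection{Dominant types}
Put $\theta_0=\tau(X_1,b)$. If $i<t$ and some type has multiplicity greater than $3m/4$ in the multiset $\theta_i$, then we denote this type by $\theta_{i+1}$. Otherwise the sequence stops at~$\theta_i$. Denote by $H$ the stabilizer of $X_1$ in $K_{(b)}$. This group preserves the frame $\cD[a\to b]$.

\begin{lemma}\label{l:dominant}
Suppose that $\theta_t$ is defined. Then there is a point $\beta\notin b$ such that every point $\gamma\notin b$ with $\tau(X_1,b\gamma)=\tau(X_1,b\beta)$ lies in the $H$-orbit of~$\beta$.
\end{lemma}
\begin{proof}
Let $T\subseteq\Gamma$ be a $t$-set disjoint from $b$, and put $Z=Z(bd,X_1)$, where $d$ is any ordering of~$T$. Denote by $M(T)$ the subgroup of $K_{(b)}$ that stabilizes each of the sets $T$, $Z$, and $X_1\cap Z$. For two orderings $d$ and $d'$ of~$T$, the tuples $bd$ and $bd'$ have the same type if and only if $d'\in d^{M(T)}$.

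We say that two distinct points are \emph{linked in $T$} if they lie in an $M(T)$-invariant subset $T'\subseteq T$ such that $|T'|>3t/4$ and the action of $M(T)$ on $T'$ is giant. An element of $K$ taking one triple \eqref{e:triple} to another conjugates the corresponding groups. Hence the type $\tau(X_1,bd)$ determines which pairs of positions of $d$ are occupied by linked points.

Let us show that linked points lie in one $H$-orbit. By Lemma~\ref{l:closure}(1), the group $M(T)$ has a subgroup that fixes $T$ pointwise and has at most one orbit on $W\setminus Z$. So for each $\omega\in W\setminus Z$, the stabilizer $M(T)_\omega$ induces the same group on $T'$ as $M(T)$ does, that is, $\omega$ is unaffected. The group $M(T)$ acts faithfully on~$\Omega$, and
$$
|T'|>3\ell+6>\max\{8,\ 2+\log|\Omega|\}.
$$
By Theorem~\ref{t:babai}, the pointwise stabilizer of $W\setminus Z$ in $M(T)$ is transitive on~$T'$. It stabilizes both $X_1\cap Z$ and $X_1\setminus Z$, and therefore lies in~$H$, as required.

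Call a pair $(\gamma,\delta)$ \emph{good} if $\gamma$ and $\delta$ are linked in some~$T$. The type $\tau(X_1,b\gamma\delta)$ determines the set of types of all extensions of $b\gamma\delta$ to length $s+t$, and hence whether the pair is good. So the type $\tau(X_1,b\gamma)$ determines the number of points $\delta$ for which $(\gamma,\delta)$ is good. It suffices to find a point $\beta$ for which this number exceeds~$m/2$. Indeed, then the $H$-orbit of every point of the same type has more than $m/2$ elements, and there is only one such orbit.

By the definition of $\theta_1,\ldots,\theta_t$, there are more than $(3m/4)^t$ tuples $d$ with $\tau(X_1,bd)=\theta_t$. Consequently, some $t$-set $T$ has more than $(3/4)^t\,t!$ orderings of this kind. They form one $M(T)$-orbit, so the group induced by $M(T)$ has index less than $(4/3)^t<4^{t/4}$ in $\sym(T)$. By Lemma~\ref{l:index} with $r=t/4$, the set $T$ contains linked points. Thus there are positions $i<j$ such that $d_i$ and $d_j$ are linked whenever $\tau(X_1,bd)=\theta_t$.

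Choose $d_1,\ldots,d_{j-1}$ successively so that $\tau(X_1,bd_1\cdots d_{j-1})=\theta_{j-1}$, and put $\beta=d_i$. There are more than $3m/4$ points $\delta$ with $\tau(X_1,bd_1\cdots d_{j-1}\delta)=\theta_j$. Each of these tuples extends to a tuple of type~$\theta_t$, and so each pair $(\beta,\delta)$ is good.
\end{proof}

\subsection{Proof of Theorem~\ref{t:giant}}\label{ss:proofgiant}
We describe a procedure that refutes $\cD[a\to b]$ for tuples $a$ and $b$ of equal length $s\le m/4+1$. The theorem is obtained by running it for $s=0$.

First, refute all the frames of Lemma~\ref{l:types}. If $\tau(X_0,a)\ne\tau(X_1,b)$, then we are done. Otherwise, both types are equal to~$\theta_0$, and there are two cases.

\smallskip
\emph{Case 1: the sequence of dominant types stops at $\theta_i$ with $i<t$.} Choose a tuple $c$ of length $i$ with $\tau(X_0,ac)=\theta_i$. All multiplicities in $\theta_i$ are at most $3m/4$, and their sum is at least $m/2$. Hence there is a set $\Theta$ of types whose total multiplicity lies between $m/4$ and $3m/4$: take one type of multiplicity at least $m/4$ if there is one, and otherwise add types until the total reaches~$m/4$.

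Let $d$ be a tuple with $\tau(X_1,bd)=\theta_i$. The sets $A$ and $A'$ defined by \eqref{e:classes} are balanced and have the same size. Certify $\cC[A\to A']$ by Lemma~\ref{l:young}. This frame has solutions, and its group is $K_{A'}$. By the hypothesis and Lemma~\ref{l:window}(1), the frame
$$
\cC[A\to A']+W=\cD[A\to A']
$$
can be certified at cost $n^2f(5w/6)$. It has no solutions, so it is then refuted, and so is its extension $\cD[ac\to bd][A\to A']$. The mismatches for $(A,A')$ are handled as in Subsection~\ref{ss:types}. Hence $\cD[ac\to bd]$ can be refuted by Lemma~\ref{l:mismatch}.

We do this for each of the at most $m^t$ such tuples~$d$. For all other tuples $d$ of length $i$ disjoint from~$b$, the frame $\cD[ac\to bd]$ was refuted at the beginning. By Lemma~\ref{l:branch} with $\cC'=\cC[a\to b]$, we can refute $\cD[a\to b]$.

\smallskip
\emph{Case 2: $\theta_t$ is defined.} Then $m-s>3m/4$, and so $s+1\le m/4+1$. Let $\beta$ be as in Lemma~\ref{l:dominant}. Since $\tau(X_0,a)=\tau(X_1,b)$, there is a point $\alpha\notin a$ with $\tau(X_0,a\alpha)=\tau(X_1,b\beta)$. Run the procedure for the tuples $a\alpha$ and $b\beta$, and thereby refute $\cD[a\alpha\to b\beta]$.

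We return to the types defined for the length~$s$. Let $\gamma\notin b$. If $\tau(X_1,b\gamma)\ne\tau(X_0,a\alpha)$, then the frame $\cD[a\alpha\to b\gamma]$ is already refuted. Otherwise $\gamma=\beta^h$ for some $h\in H$. Since $h$ preserves $\cD[a\to b]$, it takes $\cD[a\alpha\to b\beta]$ to $\cD[a\alpha\to b\gamma]$, and the latter frame is refuted at cost~$1$ by Lemma~\ref{l:rules}(3). By Lemma~\ref{l:branch} with $\cC'=\cC[a\to b]$, we can refute $\cD[a\to b]$.

\smallskip
Each run of the procedure calls the procedure at most once, with $s$ increased by one. So there are at most $n$ runs. Apart from that call, each run costs $n^{O(\ell)}f(5w/6)$. This proves the theorem.\qed

\section{Proof of Theorems~\ref{t:main} and~\ref{t:color}}

\subsection{The recurrence}
We claim that
\begin{equation}\label{e:rec}
f(w)\le n^{O(\ell)}f(5w/6),\qquad w\ge 2.
\end{equation}
Let $\cC$ be a certified frame with a solution $\sigma$ and group~$K$, and let $W\subseteq\Omega$ be a $K$-orbit with $|W|\le w$. By~\eqref{e:base}, we may assume that $|W|\ge 2$.

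Suppose first that $\cC+W$ has no solutions. Take the set $S$ of Lemma~\ref{l:dich}, and put $S_0=S^{\sigma^{-1}}$. By Lemma~\ref{l:rules}(2), it is enough to refute $(\cC+W)[q]$ for each of the $n^{O(\ell)}$ maps $q:S_0\to V$. Certify $\cC[q]$. If it has no solutions, then we are done. If $\sigma h$ is a solution, then the group of $\cC[q]$ is $K_{(S^h)}$. It is conjugate to $K_{(S)}$ in~$K$, and so satisfies condition (1) or (2) of Lemma~\ref{l:dich}. Accordingly, Lemma~\ref{l:window}(1) or Theorem~\ref{t:giant} refutes the frame $\cC[q]+W=(\cC+W)[q]$ at cost $n^{O(\ell)}f(5w/6)$.

In the general case, we have to refute $(\cC+W)[p]$ for each of the at most $n^2$ critical maps $p$ of $\cC+W$. Certify $\cC[p]$. If it has solutions, then apply Lemma~\ref{l:window}(2) to it, and let $\cC^*$ and $Z$ be the resulting frame and set. If $\cC^*$ has no solutions, then we are done. Otherwise $W^*=W\setminus Z$ is not empty, since $(\cC+W)[p]$ has no solutions. So $W^*$ is an orbit of $\aut(\cC^*)$, and $|W^*|>|W|/2\ge1$ by the definition of~$Z$. The frame $\cC^*+W^*$ has no solutions, and can be refuted as in the previous paragraph. Since $(\cC+W)[p]$ extends it, inequality~\eqref{e:rec} is proved.

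After $O(\ell)$ applications of \eqref{e:rec}, formula~\eqref{e:base} gives
\begin{equation}\label{e:final}
f(n^2)\le n^{O(\ell^2)}.
\end{equation}

\subsection{Proof of Theorem~\ref{t:main}}
Let $\rho_0$ be the set of the literals~(F4), and put $\cC_0=(\rho_0,B)$. It suffices to refute some frame whose set of literals is~$\rho_0$. Indeed, $\rho_0$ has no complementary literals, so we then have a line whose clause consists of variables $x$ with $\neg x\in F$. Resolving it with these unit clauses gives the empty clause.

If some color occurs more often in $\cG$ than in $\cG'$, then $\cC_0$ is refuted by Lemma~\ref{l:rules}(4). Otherwise every color occurs equally often in the two graphs. Then $\cC_0$ is regular, and its group is the direct product of the symmetric groups on the color classes of~$\cG'$. Every injective partial map preserving the colors extends to a solution. Hence each critical map contradicts either $\rho_0$ or a clause~(F2), and $\cC_0$ can be certified at cost~$n^2$.

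By Lemma~\ref{l:window}(1), the frame $\cC_0+\Omega$ can be certified at cost $n^2f(n^2)$. Its solutions are the isomorphisms from $\cG$ to $\cG'$. There are none, so this frame is then refuted. The required bound follows from~\eqref{e:final}.\qed

\subsection{Proof of Theorem~\ref{t:color}}
We start with the frame $\cC_0$ as above. For two colors, possibly equal, let $W$ be the set of pairs whose vertices have these colors in~$\cG'$. There are at most $n^2$ such sets. They cover $\Omega$ and are invariant under $\aut(\cC_0)$. We add them to the frame one at a time, until no solutions remain.

At each step, consider the subgroup of the current group that fixes the two color classes pointwise. It has index at most $d!^2$ and preserves the new frame. By Lemma~\ref{l:tower}, the new frame can be certified at cost $O(d!^2n^2)$. The total cost is $O(d!^2n^4)$.\qed

\end{document}
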